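\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lin}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sp}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\dd}{\mathsf d}
\newcommand{\Weil}{\mathrm{Weil}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
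\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Tangent $\infty$-categories as enriched $\infty$-categories]
{Tangent $\infty$-categories as enriched $\infty$-categories,\\
and differential objects as spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every small tangent $\infty$-category, in the sense of Bauer,
Burke and Ching, embeds fully in a presentable cartesian closed
$\infty$-category whose tangent functor is exponentiation by an object $D$.
This applies in particular to the tangent structure of Goodwillie calculus.
The proof identifies tangent $\infty$-categories with certain enriched
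$\infty$-categories, and extends a theorem of Garner on ordinary tangent
categories.

We then invert $D$ for the smash product. The resulting $\infty$-category of
$D$-spectra is semiadditive, its infinite loop objects are exactly the tangent
spaces, and its comonad $\Sigma^\infty_+\Omega^\infty$ carries a deriving
transformation. It follows that the differential objects of any small cartesian
tangent $\infty$-category embed fully, with their derivatives, in the co-Kleisli
$\infty$-category of a comonad which models intuitionistic differential linear
logic on the homotopy category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two lines of work behind this paper. One is the axiomatic study of the
tangent bundle, begun by Rosick\'y~\cite{Rosicky} and developed by Cockett and
Cruttwell~\cite{CC14} under the name of \emph{tangent categories}. The other is
the calculus of functors, whose resemblance to ordinary calculus has gradually
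been turned into a body of theorems. Bauer, Johnson, Osborne, Riehl and
Tebbe~\cite{BJORT} showed that abelian functor calculus gives, after passage to
a homotopy category, a cartesian differential category in the sense
of~\cite{BCS09}. Bauer, Burke and Ching~\cite{BBC} went on to define
\emph{tangent $\infty$-categories}, and proved that Goodwillie calculus is an
example. In it, the tangent bundle of an $\infty$-category $\C$ consists of the
excisive functors from finite pointed spaces to $\C$, and the part of vector
spaces is played by stable $\infty$-categories.

For ordinary categories, two representation theorems explain what the axioms
mean. Garner~\cite{Garner} proved that any small tangent category embeds in a
\emph{representable} one, where the tangent functor is $(-)^D$ for an
infinitesimal object $D$, as in synthetic differential geometry~\cite{Kock}.
Garner and Lemay~\cite{GL} proved that any small cartesian differential category
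embeds in the co-Kleisli category of a model of differential linear logic, where
differentiation is composition with a fixed map
$\dd\colon {!}V\otimes V\to{!}V$. Neither theorem applies to a tangent
$\infty$-category. Nor can the first be applied to its homotopy category, since
the axioms involve pullbacks, and these need not remain pullbacks there. To our
knowledge it has been open whether either kind of representation exists in the
$\infty$-categorical setting. We will show that both do.

To state the results, recall that a tangent structure on an $\infty$-category
$\X$ is an action $(A,X)\mapsto T^AX$ of a monoidal $\infty$-category $\W$ of
Weil algebras, which turns certain squares of $\W$ into pullbacks. The functors
from $\W$ to spaces which turn these squares and their tensor translates into
pullbacks form a cartesian closed $\infty$-category $\E$. As in~\cite{Garner},
the first step is to trade the action for an enrichment: tangent
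$\infty$-categories are the $\E$-enriched $\infty$-categories with certain
cotensors (Theorem~\ref{thm:enrich}). This follows quickly from work of
Heine~\cite{Heine}, and leads to our first main result, the \emph{embedding
theorem}.

\begin{Thm*}
Every small tangent $\infty$-category admits a fully faithful tangent functor
into a representable tangent $\infty$-category which is presentable and
cartesian closed.
\end{Thm*}

The target is made of enriched presheaves. The point needing care is that
representability is a statement about a whole action, with all of its coherence
data, and does not follow just from having equivalences
$T^A\simeq(-)^{D^A}$. We deal with this by a criterion which can be checked one
object at a time (Proposition~\ref{prop:recognise}).

For the second main result we turn to a construction from stable homotopy
theory. The object $D$ is pointed, and the tangent axioms say two things about
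it: it has a comultiplication $D\to D\vee D$, like the circle, and it is
idempotent, $D\wedge D\simeq D$. Let us invert $D$ for the smash product, just as
one inverts the circle to obtain spectra. The first property makes the resulting
$\infty$-category $\Lin$ semiadditive. The second makes the suspension spectrum
functor split, and from this splitting we obtain the map $\dd$. We call the
outcome the \emph{linearisation theorem}.

\begin{Thm*}
Let $\X$ be a small cartesian tangent $\infty$-category. There is a semiadditive,
presentably symmetric monoidal $\infty$-category $\Lin$, with a comonad $!$ and a
natural transformation $\dd\colon{!}V\otimes V\to{!}V$ which make its homotopy
category a model of intuitionistic differential linear logic, such that the
differential objects of $\X$ embed fully in the co-Kleisli $\infty$-category of
$!$, with their derivatives given by composition with $\dd$.
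\end{Thm*}

Here $\Lin$, $!$, $\dd$ and the embedding all exist at the level of
$\infty$-categories, while the equations involving $\dd$ are asserted up to
homotopy. We do not propose a system of higher coherences for those equations.

Some of the ideas have a longer history. The passage from actions to enrichment
to presheaves is Garner's, as is the site found in
Proposition~\ref{prop:site}. The idea that the algebra of scalars can be
recovered from an infinitesimal object is due to Lawvere, and appears for
tangent categories in~\cite{Rosicky,CC14}. Our calculations with elements are
those of synthetic differential geometry. The inversion of an object for a
tensor product comes from Voevodsky~\cite{Voevodsky} and Robalo~\cite{Robalo},
and $\infty$-categorical models of linear logic have been studied by Harington
and Mimram~\cite{HM}.

The paper is arranged as follows. Section~\ref{sec:tangent} recalls tangent
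$\infty$-categories and their differential objects, and
Section~\ref{sec:enrich} describes them as enriched $\infty$-categories.
Section~\ref{sec:embed} proves the embedding theorem.
Section~\ref{sec:spectra} constructs $D$-spectra, and
Section~\ref{sec:linear} uses them to prove the linearisation theorem.

\section{Tangent \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:tangent}

This section fixes definitions. We use the language of~\cite{HTT,HA}, and write
$\Sp$ for the $\infty$-category of spaces and $\ho\C$ for the homotopy category
of $\C$. Monoidal functors are strong.

\subsection{Weil algebras}

Let $W^n=\N[x_1,\dots,x_n]/(x_ix_j : 1\leqslant i,j\leqslant n)$ and $W=W^1$.
Leung's category $\Weil$~\cite{Leung} has as objects the finite tensor products
of the $W^n$, and as maps the homomorphisms of augmented commutative rigs. Its
tensor product is the coproduct, and $\N$ is a zero object. We allow $\Weil$ to
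be replaced by a homotopical refinement.

\begin{Defn}\label{def:weil}
An \emph{$\infty$-category of Weil algebras} is a small $\infty$-category $\W$,
with an equivalence $\ho\W\simeq\Weil$, such that:
\begin{enumerate}[(W1)]
\item $\W$ has finite coproducts, which we write as $\otimes$;
\item for all $A,B\in\W$, the component of the zero map in $\Map_\W(A,B)$ is
contractible.
\end{enumerate}
\end{Defn}

One example is $\Weil$ itself. Another is the refinement used for Goodwillie
calculus in~\cite{BBC}. There a map is a homomorphism together with, for each
coefficient in the image of each generator, a finite set of that cardinality,
and a homotopy is a family of bijections. Condition (W1) holds because the
generators of $A\otimes B$ are those of $A$ together with those of $B$, and (W2)
holds because the empty set has no non-trivial automorphisms.

From now on $\W$ is any $\infty$-category of Weil algebras, with its cocartesian
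monoidal structure. By (W2), $\N$ is a zero object of $\W$.

\begin{Defn}
Write $W\otimes W=\N[a,b]/(a^2,b^2)$. The \emph{tangent squares} are
\begin{equation}\label{eq:squares}
\begin{CD}
W^{m+n} @>>> W^n\\
@VVV @VVV\\
W^m @>>> \N
\end{CD}
\qquad\qquad\text{and}\qquad\qquad
\begin{CD}
W^2 @>>> W\otimes W\\
@VVV @VVV\\
\N @>>> W\rlap{ .}
\end{CD}
\end{equation}
The first consists of product projections. In the second, the top map is
$x_1\mapsto ab$, $x_2\mapsto b$, and the right-hand map is $a\mapsto x_1$,
$b\mapsto0$.
\end{Defn}

By (W2), once the edges of such a square have been lifted to $\W$, the space of
ways to make it commute is contractible.

\subsection{Tangent structures}

\begin{Defn}\label{def:tangent}
A \emph{$\W$-module} is an $\infty$-category $\X$ with a monoidal functor
$\W\to\End(\X)$, written $A\mapsto T^A$. It is a \emph{tangent
$\infty$-category} if, for each $X\in\X$, the functor $A\mapsto T^AX$ takes the
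tangent squares to pullbacks. A \emph{tangent functor} is a map of $\W$-modules.
A tangent $\infty$-category is \emph{cartesian} if it has finite products and
each $T^A$ preserves them.
\end{Defn}

The symmetry of $\otimes$ gives equivalences
$T^BT^AX\simeq T^{B\otimes A}X\simeq T^AT^BX$, natural in $A$. So the pullbacks
in this definition are preserved by every $T^B$, and $A\mapsto T^AX$ also takes
the tensor product of $B$ with a tangent square to a pullback. We write $T=T^W$.
The augmentation of $W$ gives the projection $TX\to X$, the map $x_1\mapsto ab$
gives the vertical lift $\ell\colon TX\to TTX$, and the map $W^2\to W$ sending
both generators to $x_1$ gives the addition of tangent vectors.

\begin{Exs}\label{ex:basic}
\begin{enumerate}[(i)]
\item By Leung's theorem~\cite{Leung}, an ordinary tangent category is the same
as a tangent $\infty$-category for $\W=\Weil$ whose underlying $\infty$-category
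is an ordinary category.
\item By the main theorem of~\cite{BBC}, the differentiable $\infty$-categories
and the functors between them preserving sequential colimits form a tangent
$\infty$-category. Here $T\C$ is the $\infty$-category of excisive functors from
finite pointed spaces to $\C$.
\end{enumerate}
\end{Exs}

\begin{Defn}\label{def:rep}
Let $\PP$ have finite products, and let $D^{(-)}\colon\W^\op\to\PP$ be a monoidal
functor for the cartesian structures whose values are exponentiable. Then
$\W^\op$ acts on $\PP$ by the functors $D^A\times-$. Passing to right adjoints,
and using the symmetry of $\W$, we get an action of $\W$ by the functors
$(-)^{D^A}$. A $\W$-module equivalent to one of this form is
\emph{representable}.
\end{Defn}

Representable tangent $\infty$-categories are studied in~\cite{Ching}. Note that
$D^{(-)}$ preserves finite products. If the module is tangent, then $D^{(-)}$
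takes the tangent squares to pushouts, because
$\Map(D^A,X)\simeq\Map(1,T^AX)$.

\subsection{Differential objects}

In a cartesian tangent $\infty$-category, the \emph{tangent space} $T_xX$ at a
point $x\colon1\to X$ is the fibre of $TX\to X$ over $x$, provided that this
pullback exists and is preserved by every $T^A$. A differential object is an
object identified with its own tangent space at zero.

\begin{Defn}\label{def:diffobj}
A \emph{differential object} in a cartesian tangent $\infty$-category $\X$ is an
object $V$ with maps $0\colon1\to V$, ${+}\colon V\times V\to V$ and
$\lambda\colon V\to TV$ such that:
\begin{enumerate}[(i)]
\item $\lambda$ factors through an equivalence $V\simeq T_0V$;
\item $T\lambda\circ\lambda=\ell\circ\lambda$ in $\ho\X$;
\item there is a map $V\times V\to T^{W^2}V$ whose composites with the two
projections and the addition $T^{W^2}V\to TV$ are, in $\ho\X$, the maps
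$\lambda\pi_1$, $\lambda\pi_2$ and $\lambda\circ{+}$.
\end{enumerate}
\end{Defn}

In an ordinary tangent category these conditions follow from the usual
axioms~\cite{CC14,CC18}. We impose no higher coherences, so our results apply
equally to any more structured notion which supplies these data. In
Example~\ref{ex:basic}(ii), the tangent spaces are the stable
$\infty$-categories~\cite{BBC}.

\section{Tangent \texorpdfstring{$\infty$}{infinity}-categories as enriched
\texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:enrich}

\subsection{Enriched \texorpdfstring{$\infty$}{infinity}-categories}

Let $\V$ be a presentably symmetric monoidal $\infty$-category. A
\emph{$\V$-category} will mean a $\V$-enriched $\infty$-category~\cite{GH}, and
we write $\hom$ for its hom-objects. As usual, a \emph{tensor} $K\odot X$ and a
\emph{cotensor} $K\pitchfork Y$ by $K\in\V$ are defined by the universal
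properties
\[
\hom(K\odot X,Y)\simeq\hom_\V(K,\hom(X,Y))\simeq\hom(X,K\pitchfork Y).
\]
Passing to the opposite $\V$-category exchanges the two. We need two results
from the literature.

\begin{Thm}[Heine~\cite{Heine}]\label{thm:heine}
Let $\mathcal D$ be a small symmetric monoidal $\infty$-category, and let $\V$ be
its $\infty$-category of presheaves under Day convolution. Each
$\mathcal D$-module $\M$ underlies a $\V$-category with
$\hom(M,M')(d)=\Map_\M(d\cdot M,M')$. This gives an equivalence between the
$\infty$-category of $\mathcal D$-modules and that of the $\V$-categories having
tensors by representables, with the $\V$-functors preserving these tensors. The
action of $d$ is the tensor by the presheaf it represents.
\end{Thm}

More precisely, Heine identifies all $\V$-categories with the $\infty$-categories
pseudo-enriched over $\mathcal D$ in the sense of~\cite[\S4.2.1]{HA}, and the
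statement above is the restriction of that equivalence to the modules. We apply
it to large $\V$-categories by passing to a larger universe.

\begin{Thm}[Hinich~\cite{Hinich}; see also~\cite{Heine}]\label{thm:yoneda}
For each small $\V$-category $\C$ there is a tensored and cotensored
$\V$-category $\Psh(\C)$, with presentable underlying $\infty$-category, and a
fully faithful $\V$-functor $y\colon\C\to\Psh(\C)$. The functors
$\ev_X=\hom(yX,-)\colon\Psh(\C)\to\V$, for $X\in\C$, are jointly conservative
and preserve limits, colimits, tensors and cotensors.
\end{Thm}

\subsection{The base of enrichment}

From now on, let $\V=\Fun(\W,\Sp)$ and $h^A=\Map_\W(A,-)$. By (W1) we have
$h^{A\otimes B}\simeq h^A\times h^B$, so Day convolution on $\V$ is the cartesian
product. Exponentiation by $h^A$ takes $K$ to $K(A\otimes-)$.

\begin{Defn}
Let $\E\subseteq\V$ be the full subcategory of those $K$ such that, for every
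$B\in\W$, the functor $K(B\otimes-)$ takes the tangent squares to pullbacks.
\end{Defn}

This subcategory is closed under limits. An $\E$-category is therefore just a
$\V$-category whose hom-objects lie in $\E$, and we regard it as such when
speaking of cotensors.

\begin{Thm}\label{thm:enrich}
The formula
\begin{equation}\label{eq:hom}
\hom(X,Y)(A)=\Map_\X(X,T^AY)
\end{equation}
gives an equivalence between $\W$-modules and $\V$-categories with cotensors by
all $h^A$, the maps on the latter side being the $\V$-functors preserving these
cotensors. Under it, $T^AY\simeq h^A\pitchfork Y$, and the tangent
$\infty$-categories correspond to the $\E$-categories with such cotensors.
\end{Thm}

\begin{proof}
To give a $\W$-module $\X$ is to give a $\W^\op$-module $\X^\op$. Apply
Theorem~\ref{thm:heine} with $\mathcal D=\W^\op$, and then take opposite
$\V$-categories. This gives the equivalence, the formula~\eqref{eq:hom} and the
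description of $T^A$.

A square in $\X$ is a pullback just when every $\Map_\X(X,-)$ takes it to one.
So by~\eqref{eq:hom}, all the hom-objects lie in $\E$ just when each functor
$A\mapsto T^{B\otimes A}Y$ takes the tangent squares to pullbacks. By the remark
after Definition~\ref{def:tangent}, this holds just when $\X$ is tangent.
\end{proof}

\section{An embedding theorem for tangent
\texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:embed}

We first give a criterion for a $\W$-module to be representable. We then check
it for enriched presheaves, and finally pass to those presheaves which satisfy
the tangent axioms.

\subsection{Recognising representable actions}

Suppose that $\PP$ is a $\W$-module in which each $T^A$ has a left adjoint $L^A$.
The unit $\N\to A$ gives a transformation $\id\to T^A$, and hence a
transformation $L^A\to\id$.

\begin{Prop}\label{prop:recognise}
Suppose in addition that $\PP$ has finite products, and that for all $A\in\W$ and
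$X\in\PP$ the map
\begin{equation}\label{eq:frob}
L^AX\longrightarrow L^A1\times X
\end{equation}
induced by $X\to1$ and $L^A\to\id$ is an equivalence. Then $\PP$ is
representable, with $D^A=L^A1$.
\end{Prop}

\begin{proof}
Passing to left adjoints gives a monoidal functor $L\colon\W^\op\to\End(\PP)$.
There is also the monoidal functor $M\colon\PP\to\End(\PP)$ with
$M(Y)=Y\times-$. We must factor $L$ monoidally through $M$.

The slice of a monoidal $\infty$-category over its unit is again monoidal,
naturally in monoidal functors~\cite[\S2.2.2]{HA}. The projection from this slice
is an equivalence when the unit is terminal, as it is in $\W^\op$ and in $\PP$.
So $L$ and $M$ lift to monoidal functors $L'$ and $M'$ with values in
$\End(\PP)_{/\id}$.

We claim that $M'$ is fully faithful. For any endofunctor $H$ over $\id$, a map
$H\to Y\times-$ over $\id$ is the same as a map from $H$ to the constant functor
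at $Y$. As $\PP$ has a terminal object, the colimit of $H$ is $H(1)$. Thus
\[
\Map_{/\id}(H,M'Y)\simeq\Map_\PP(H(1),Y),
\]
and taking $H=M'Z$ proves the claim. So $M'$ is a monoidal equivalence onto a
full monoidal subcategory. By~\eqref{eq:frob}, each $L'(A)$ lies in that
subcategory, being equivalent to $M'(L^A1)$. Hence $L\simeq M\circ D^{(-)}$ for a
monoidal functor $D^{(-)}$ with $D^A=L^A1$. Passing back to right adjoints
finishes the proof.
\end{proof}

\subsection{Enriched presheaves}

Let $\X$ be a small tangent $\infty$-category, regarded as a $\V$-category, and
let $\Q=\Psh(\X)$. Since $\Q$ has all cotensors, Theorem~\ref{thm:enrich} makes
it a $\W$-module. Put $E^A=h^A\odot1\in\Q$.

\begin{Lemma}\label{lem:Q}
The $\W$-module $\Q$ is represented by the objects $E^A$, and $y\colon\X\to\Q$ is
a fully faithful map of $\W$-modules.
\end{Lemma}

\begin{proof}
The left adjoint of $T^A=h^A\pitchfork-$ is $h^A\odot-$. Each $\ev_X$ preserves
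tensors and products, so it takes the map~\eqref{eq:frob} at $P\in\Q$ to the
equivalence $h^A\times\ev_XP\to(h^A\times1)\times\ev_XP$. The $\ev_X$ are jointly
conservative, so Proposition~\ref{prop:recognise} applies.

Similarly, $\ev_X$ takes the comparison map $y(T^AY)\to h^A\pitchfork yY$ to the
equivalence $\hom(X,T^AY)\to\hom(X,Y)^{h^A}$. So $y$ preserves cotensors by the
$h^A$, and is a map of $\W$-modules by Theorem~\ref{thm:enrich}.
\end{proof}

\begin{Prop}\label{prop:site}
Let $\G\subseteq\Q$ be the full subcategory on the objects $E^A\times yX$. Then
$\Q\simeq\Fun(\G^\op,\Sp)$, so that $\Q$ is cartesian closed. Moreover,
\[
\Map(E^A\times yX,\,E^B\times yY)\simeq\Map_\W(B,A)\times\Map_\X(X,T^AY).
\]
\end{Prop}

\begin{proof}
Since $E^A\times yX\simeq h^A\odot yX$, this object corepresents the functor
$P\mapsto(\ev_XP)(A)$. These functors preserve colimits. They are also jointly
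conservative, so the objects of $\G$ generate the presentable $\infty$-category
$\Q$ under colimits. The first claim now follows
from~\cite[Corollary~5.1.6.11]{HTT}. For the second, evaluate
$\ev_X(h^B\odot yY)\simeq h^B\times\hom(X,Y)$ at $A$.
\end{proof}

\subsection{The embedding theorem}

\begin{Thm}\label{thm:embed}
Let $\X$ be a small tangent $\infty$-category. There is a representable tangent
$\infty$-category $\PP$, which is presentable and cartesian closed, and a fully
faithful tangent functor $y\colon\X\to\PP$. A limit in $\X$ is preserved by $y$
if and only if it is preserved by every $T^A$.
\end{Thm}

\begin{proof}
Let $\PP\subseteq\Q$ be the full subcategory of those $P$ for which
$A\mapsto P^{E^A}$ takes the tangent squares to pullbacks. Each tangent square
gives a square of objects $E^A$, and so a map $s$ from the pushout of its first
three corners to the fourth. An object lies in $\PP$ just when it is local for
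the small set of maps $s\times Z$ with $Z\in\G$. So $\PP$ is presentable, and its
inclusion in $\Q$ has a left adjoint $R$~\cite[Proposition~5.5.4.15]{HTT}.

If $P\in\PP$ and $Z\in\Q$, then $P^Z\in\PP$, because
$(P^Z)^{E^A}\simeq(P^{E^A})^Z$ and $(-)^Z$ preserves pullbacks. Thus $\PP$ is an
exponential ideal. It follows that $\PP$ is cartesian closed, that $R$ preserves
finite products, and that $\PP$ is closed under each $T^A$. So $\PP$ is a
$\W$-submodule of $\Q$, and it is tangent by its definition.

On $\PP$, the left adjoint of $T^A$ is $R(E^A\times-)\simeq RE^A\times-$, and its
map to the identity is the projection. By Proposition~\ref{prop:recognise}, $\PP$
is representable, with $D^A=RE^A$.

Finally, $(\ev_XyY)(A)\simeq\Map_\X(X,T^AY)$. As limits in $\Q$ are detected by
the functors $(\ev_X-)(A)$, a limit in $\X$ is preserved by $y$ just when it is
preserved by every $T^A$. This applies to the pullbacks of
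Definition~\ref{def:tangent}. Since $y$ is a map of $\W$-modules, it therefore
takes values in $\PP$, and Lemma~\ref{lem:Q} completes the proof.
\end{proof}

\begin{Ex}
The tangent $\infty$-category of Example~\ref{ex:basic}(ii) is small in a larger
universe. So it is a full subcategory of a cartesian closed $\infty$-category
containing an object $D$ such that $\C^D$ is, naturally in $\C$, the
$\infty$-category of excisive functors from finite pointed spaces to $\C$.
\end{Ex}

\section{Spectra over an infinitesimal object}
\label{sec:spectra}

In this section and the next, $\PP$ is any representable tangent
$\infty$-category which is presentable and cartesian closed. Its pointed objects
form a presentably symmetric monoidal $\infty$-category $\PP_\ast$ under the
smash product, and the functor $X\mapsto X_+$ adjoining a base point is symmetric
monoidal.

\subsection{The infinitesimal object is idempotent}

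Since $\N$ is a zero object of $\W$, the functor $D^{(-)}$ lifts to $\PP_\ast$.
Put $D=D^W$ and $D(2)=D^{W^2}$. We name maps coming from $\W$ by their
coordinate formulae. Thus we have the multiplication $D\times D\to D$,
$(a,b)\mapsto ab$, the projections $\pr_1,\pr_2\colon D(2)\to D$, and the maps
$\inc_1,\inc_2,\diag\colon D\to D(2)$ sending $a$ to $(a,0)$, $(0,a)$ and
$(a,a)$. The first square of~\eqref{eq:squares} says that
\begin{equation}\label{eq:wedge}
(\inc_1,\inc_2)\colon D\vee D\to D(2)
\end{equation}
is an equivalence. Under it, $\pr_1$ and $\pr_2$ are the two collapse maps.

\begin{Lemma}\label{lem:idem}
Multiplication induces a map $m\colon D\wedge D\to D$ such that:
\begin{enumerate}[(i)]
\item $m$ is an equivalence;
\item the symmetry $\sigma$ of $D\wedge D$ is homotopic to the identity;
\item there is an equivalence $D_+\wedge D\simeq D(2)$ under which $\pr_1$ is the
composite of $D_+\wedge D\to D\wedge D$ with $m$, and $\pr_2$ is the projection
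$D_+\wedge D\to1_+\wedge D=D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The object $D\wedge D$ is the total cofibre of the square with vertices
$1\times1$, $D\times1$, $1\times D$ and $D\times D$. This square, with its
symmetry, is the image of a square in $\W^\op$. Map the latter square into $W$,
and take the total fibre of the resulting square of pointed spaces. By (W2), this
total fibre is a union of components of $\Map_\W(W,W\otimes W)$, namely those of
the maps which vanish both on setting $a=0$ and on setting $b=0$. The functor
$D^{(-)}$ maps it to $\Map_{\PP_\ast}(D\wedge D,D)$, compatibly with the
symmetries. Let $m$ be the image of $x_1\mapsto ab$. The component of this point
is fixed by the symmetry, so $m\sigma\simeq m$. Hence (i) implies (ii).

For the rest, put $\nu(a,b)=(ab,b)$. The following diagram commutes in
$\Weil^\op$. Lift its three squares to $\W^\op$, and apply $D^{(-)}$.
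\[
\begin{CD}
D @>{\inc_1}>> D(2) @>{(\pr_1,\pr_2)}>> D\times D\\
@VVV @V{\pr_2}VV @VV{\nu}V\\
1 @>>> D @>{\inc_2}>> D(2)\\
@. @VVV @VV{\pr_1}V\\
@. 1 @>>> D
\end{CD}
\]
The upper left and lower right squares are pushouts by~\eqref{eq:wedge}. By (W2),
the upper rectangle is the image of the second square of~\eqref{eq:squares}, so
it too is a pushout. Therefore the upper right square, and then the right-hand
rectangle, are pushouts.

By~\eqref{eq:wedge}, the right-hand rectangle exhibits $D$ as the cofibre of
$D\vee D\to D\times D$, by way of multiplication. The null-homotopy it uses comes
from $\W$, where null-homotopies are unique by (W2). So the induced equivalence
is $m$, which proves (i). The upper rectangle exhibits $D(2)$ as the cofibre
$D_+\wedge D$ of $D\times1\to D\times D$. The composites of this equivalence with
$\pr_1$ and $\pr_2$ are induced by $(a,b)\mapsto ab$ and $(a,b)\mapsto b$, again
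with their unique null-homotopies from $\W$. This proves (iii).
\end{proof}

\subsection{Inverting the infinitesimal object}

In the next statement, modules are presentable, and maps of modules preserve
colimits.

\begin{Thm}[{Robalo~\cite[\S2]{Robalo}}]\label{thm:robalo}
Let $\C$ be presentably symmetric monoidal and let $Z\in\C$. There is a
presentably symmetric monoidal $\C[Z^{-1}]$, with a symmetric monoidal left
adjoint $\C\to\C[Z^{-1}]$ taking $Z$ to an invertible object, such that
restriction from $\C[Z^{-1}]$-modules to $\C$-modules is fully faithful. If the
cyclic permutation of $Z^{\otimes3}$ is homotopic to the identity, then
$\C[Z^{-1}]$ is, as a $\C$-module under $\C$, the colimit of
\[
\C\xrightarrow{\,-\otimes Z\,}\C\xrightarrow{\,-\otimes Z\,}\C\longrightarrow\cdots.
\]
\end{Thm}

By Lemma~\ref{lem:idem}(ii), the last clause applies to $D\in\PP_\ast$.

\begin{Defn}
The $\infty$-category of \emph{$D$-spectra} is $\Lin=\PP_\ast[D^{-1}]$. We write
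$I$ for its unit, $\tilde F\colon\PP_\ast\to\Lin$ for the canonical functor, and
$F\colon\PP\to\Lin$ for $X\mapsto\tilde F(X_+)$. We write $U$ for the right
adjoint of either functor, and ${!}=FU$ for the induced comonad on $\Lin$.
\end{Defn}

Thus $\tilde F$, $F$ and $U$ are the analogues of $\Sigma^\infty$,
$\Sigma^\infty_+$ and $\Omega^\infty$. Since $\tilde FD$ is invertible, the
equivalence $\tilde Fm\colon\tilde FD\otimes\tilde FD\to\tilde FD$ has the form
$1\otimes\varphi$ for an equivalence
\[
\varphi\colon\tilde FD\to I .
\]

\begin{Prop}\label{prop:semiadd}
$\Lin$ is semiadditive.
\end{Prop}

\begin{proof}
It is pointed, being a module over $\PP_\ast$. Applying $\tilde F$ to
$\diag\colon D\to D\vee D$ and using $\varphi$, we get a map $I\to I\sqcup I$
whose composite with each collapse map is the identity. Tensoring gives maps
$c_V\colon V\to V\sqcup V$, natural in $V$, with the same property.

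Let $p_i\colon V_1\sqcup V_2\to V_i$ be the collapse maps. We claim that the map
\[
\Map(V,V_1\sqcup V_2)\to\Map(V,V_1)\times\Map(V,V_2)
\]
they induce has inverse $(f,g)\mapsto(f\sqcup g)c_V$. One composite is the
identity by the property of $c_V$ just noted. By naturality of $c$, the other is
composition with the endomorphism $(p_1\sqcup p_2)c_{V_1\sqcup V_2}$ of
$V_1\sqcup V_2$. By naturality again, this endomorphism restricts on each summand
to its inclusion, and so is homotopic to the identity.
\end{proof}

Unlike the usual suspension spectrum functor, $\tilde F$ has a section.

\begin{Prop}\label{prop:section}
There is a colimit-preserving functor $G\colon\Lin\to\PP_\ast$ with
$G\tilde F\simeq-\wedge D$, and an equivalence $\Phi\colon\tilde FG\to\id$ whose
component at $\tilde FX$ is $1\otimes\varphi$. Every $GV$ lies in the closure
under colimits of the objects $X\wedge D$.
\end{Prop}

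\begin{proof}
By Theorem~\ref{thm:robalo}, a map of $\PP_\ast$-modules $\Lin\to\PP_\ast$ is
given by a sequence of objects $G_n\in\PP_\ast$ with equivalences
$D\wedge G_{n+1}\simeq G_n$. Take every $G_n$ to be $D$ and every equivalence to
be $m$. The resulting $G$ restricts to $-\wedge D$ on each term of the sequence,
and the images of these terms generate $\Lin$ under colimits.

Now $\tilde FG$ is an endomorphism of the $\PP_\ast$-module $\Lin$. By the full
faithfulness in Theorem~\ref{thm:robalo}, evaluation at $I$ identifies the space
of such endomorphisms with the space of objects of $\Lin$. So
$\varphi\colon\tilde FGI=\tilde FD\to I$ extends to an equivalence of module maps
$\Phi\colon\tilde FG\to\id$. Compatibility with the action of $X\in\PP_\ast$
gives the component at $\tilde FX$.
\end{proof}

\subsection{Tangent spaces as infinite loop objects}

For a pointed object $Y$, let $e\colon FY\to I$ be induced by $Y\to1$, and let
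$q\colon FY\to\tilde FY$ be induced by $Y_+\to Y$. Call $Y$ \emph{split} if
\[
(e,q)\colon FY\to I\oplus\tilde FY
\]
is an equivalence. This is not automatic, as $\Lin$ need not have negatives.

\begin{Lemma}\label{lem:split}
The objects $D$, $D(2)$ and $GV$, for $V\in\Lin$, are split.
\end{Lemma}

\begin{proof}
Both $Y\mapsto FY$ and $Y\mapsto I\oplus\tilde FY$ preserve colimits as functors
$\PP_\ast\to\Lin_{I/}$, and $(e,q)$ is a natural map between them. So split
objects are closed under colimits.

To show that $D$ is split, tensor $(e,q)$ with the invertible object $\tilde FD$.
By Lemma~\ref{lem:idem}(iii) we obtain, up to equivalence, the map
$(\tilde F\pr_2,\tilde F\pr_1)\colon\tilde FD(2)\to\tilde FD\oplus\tilde FD$.
This is invertible by~\eqref{eq:wedge} and Proposition~\ref{prop:semiadd}. Hence
$D$ is split, and so is $D(2)\simeq D\vee D$.

For $X\in\PP$, the object $X_+\wedge D$ is the pushout of
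$1\leftarrow X\to X\times D$. Applying $F$ gives the pushout of
\[
I\longleftarrow FX\longrightarrow FX\otimes FD\simeq FX\oplus(FX\otimes\tilde FD),
\]
where the right-hand map is the first inclusion. This pushout is
$I\oplus(FX\otimes\tilde FD)$, and on these two summands $(e,q)$ is $(1,0)$ and
$(0,1)$. So $X_+\wedge D$ is split. Every pointed object is a colimit of objects
$X_+$, and so Proposition~\ref{prop:section} shows that every $GV$ is split.
\end{proof}

Put $\psi=\varphi q\colon FD\to I$. By the lemma, $(e,\psi)\colon FD\to I\oplus I$
is an equivalence. Its inverse has two components $z,\iota\colon I\to FD$, the
first of which is induced by the base point of $D$. In $\ho\Lin$ we have
\begin{equation}\label{eq:biprod}
ez=1,\qquad \psi z=0,\qquad e\iota=0,\qquad \psi\iota=1,\qquad
ze+\iota\psi=1_{FD}.
\end{equation}

\begin{Prop}\label{prop:loop}
There is a natural equivalence $TUV\simeq UV\times UV$ over $UV$. An object of
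$\PP$ is equivalent to some $UV$ if and only if it is equivalent to a tangent
space.
\end{Prop}

\begin{proof}
We have $\Map(X,(UV)^D)\simeq\Map(FX\otimes FD,V)$, and composition with $z$ and
$\iota$ identifies this with $\Map(X,UV)^2$. This gives the first claim, and
shows that $UV$ is its own tangent space at any point. Conversely, the tangent
space functor on $\PP_\ast$ is right adjoint to $-\wedge D\simeq G\tilde F$. So
it is the composite of the right adjoint of $G$ with $U$.
\end{proof}

\section{A linearisation theorem for differential objects}
\label{sec:linear}

\subsection{Differential modalities}

The adjunction $F\dashv U$ induces a symmetric monoidal adjunction between the
cartesian closed category $\ho\PP$ and the symmetric monoidal closed category
$\ho\Lin$, which has finite biproducts. By~\cite{Benton}, the comonad
$({!},\varepsilon,\delta)$ on $\ho\Lin$ is therefore a \emph{monoidal coalgebra
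modality}, that is, a model of the exponential of linear logic. Its comonoid maps
$e\colon{!}V\to I$ and $\Delta\colon{!}V\to{!}V\otimes{!}V$ come from the
terminal map and the diagonal of $UV$.

\begin{Defn}[\cite{BCS06,BCLS}]
A \emph{deriving transformation} for such a modality is a natural map
$\dd\colon{!}V\otimes V\to{!}V$ satisfying the following rules:
\begin{align*}
e\,\dd&=0 &&\text{(constant)}\\
\varepsilon\,\dd&=e\otimes1 &&\text{(linear)}\\
\Delta\,\dd&=\bigl((1\otimes\dd)+(\dd\otimes1)(1\otimes\sigma)\bigr)(\Delta\otimes1)
&&\text{(product)}\\
\delta\,\dd&=\dd(\delta\otimes\dd)(\Delta\otimes1) &&\text{(chain)}\\
\dd(\dd\otimes1)&=\dd(\dd\otimes1)(1\otimes\sigma) &&\text{(interchange).}
\end{align*}
A symmetric monoidal closed category with finite biproducts, a monoidal coalgebra
modality and a deriving transformation is a \emph{model of intuitionistic
differential linear logic}.
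\end{Defn}

\subsection{Calculus with elements}

All equations from now on are in homotopy categories.

\begin{Not}
An \emph{element} of $V\in\Lin$ at stage $X\in\PP$ is a map $X\to UV$, or
equivalently a map $FX\to V$. Elements can be added, restricted along maps of
stages, and composed with maps of $\Lin$. Elements $v$ of $V$ and $w$ of $V'$ at
the same stage give an element $v\otimes w$ of $V\otimes V'$, using the diagonal
of the stage. An element $x$ of $V$ gives the element $[x]=Fx$ of ${!}V$, and
\[
\varepsilon[x]=x,\qquad\delta[x]=[[x]],\qquad\Delta[x]=[x]\otimes[x],
\]
while $e[x]$ does not depend on $x$.

A map $a\colon X\to D$ gives an element $\psi\circ Fa$ of $I$, and we write
$a\cdot v$ for its tensor product with $v$. If $f(a)$ is an element at stage
$X\times D$, with $a$ naming the second coordinate, then we write
$\partial_af(a)$ for the element $f\circ(1\otimes\iota)\colon FX\to V$ at
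stage~$X$.
\end{Not}

\begin{Lemma}\label{lem:calculus}
The operation $\partial_a$ commutes with restriction of the stage $X$, with maps
of $\Lin$, and with tensoring by an element independent of $a$. Moreover:
\begin{enumerate}[(i)]
\item $0\cdot v=0$ and $(ab)\cdot v=a\cdot(b\cdot v)$;
\item $f(a)=f(0)+a\cdot\partial_bf(b)$, and $\partial_a(x+a\cdot v)=v$ when $x$
and $v$ are independent of $a$;
\item $\partial_a\partial_bf(a,b)=\partial_b\partial_af(a,b)$ for $f$ at stage
$X\times D\times D$;
\item $\partial_af(a,a)=\partial_af(a,0)+\partial_af(0,a)$ for $f$ at stage
$X\times D(2)$ or $X\times D\times D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first sentence follows from the functoriality of $\otimes$ and the counit law
for the diagonal of $D$. In (i), the first equation holds since $\psi z=0$, and
the second since $\varphi\circ\tilde Fm=\varphi\otimes\varphi$. Part (ii) restates
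the last three equations of~\eqref{eq:biprod}. In (iii), both sides are
$f\circ(1\otimes\iota\otimes\iota)$.

For (iv), the second case follows from the first by restriction along
$D(2)\to D\times D$. For the first, we must show that
\[
F(\diag)\,\iota=F(\inc_1)\,\iota+F(\inc_2)\,\iota\colon I\to FD(2).
\]
By Lemma~\ref{lem:split} and~\eqref{eq:wedge}, the maps $e$, $\psi F(\pr_1)$ and
$\psi F(\pr_2)$ identify $FD(2)$ with $I\oplus I\oplus I$. By~\eqref{eq:biprod},
both sides have components $(0,1,1)$.
\end{proof}

\subsection{The deriving transformation}

We would like to define $\dd$ by $\dd([x]\otimes v)=\partial_a[x+a\cdot v]$. As it
stands, this formula only defines a map out of ${!}V\otimes{!}V$, and the problem
is to make it descend to ${!}V\otimes V$. This is where the section $G$ is used.

Let $\gamma_V\colon GV\to UV$ be the transpose of
$\Phi_V\colon\tilde FGV\to V$. Using Lemma~\ref{lem:split}, we define a natural
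transformation of endofunctors of $\Lin$ by
\[
\eta_V\colon V\xrightarrow{\ \Phi^{-1}\ }\tilde FGV
\xrightarrow{\ (0,1)\ }I\oplus\tilde FGV
\xrightarrow{\ (e,q)^{-1}\ }FGV\xrightarrow{\ F\gamma\ }{!}V .
\]

\begin{Lemma}\label{lem:eta}
We have $\varepsilon\eta=1$, and $\eta(v)=\partial_a[a\cdot v]$ for each element
$v$ of $V$.
\end{Lemma}

\begin{proof}
The first claim holds because $\varepsilon\circ F\gamma=\Phi\circ q$. For the
second, let $v\colon FX\to V$, and let $r\colon X\times D\to X_+\wedge D=GFX$ be
the quotient map. By Proposition~\ref{prop:section}, the transpose of
$\gamma_V\circ Gv$ is $v\otimes\varphi$. So $\gamma_V\circ Gv\circ r$ is the
element $a\cdot v$.

By naturality of the first three maps defining $\eta$, we have
$\eta\circ v=F(\gamma_V\circ Gv)\circ j$, where $j\colon FX\to F(X_+\wedge D)$ is
determined by $ej=0$ and $qj=1\otimes\varphi^{-1}$. By~\eqref{eq:biprod}, the map
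$Fr\circ(1\otimes\iota)$ satisfies these two equations, and so equals $j$. Hence
$\eta\circ v=F(a\cdot v)\circ(1\otimes\iota)=\partial_a[a\cdot v]$.
\end{proof}

We pass from $\eta$ to $\dd$ by the usual formula relating coderelictions to
deriving transformations~\cite{BCS06,Fiore}. Let
$\nabla\colon{!}V\otimes{!}V\to{!}V$ be the image under $F$ of the addition of
$UV$, so that $\nabla([x]\otimes[y])=[x+y]$, and put
$\dd=\nabla\circ(1\otimes\eta)$. This is a natural transformation of endofunctors
of the $\infty$-category $\Lin$. By Lemmas~\ref{lem:calculus} and~\ref{lem:eta},
\begin{equation}\label{eq:d}
\dd([x]\otimes v)=\partial_a\nabla([x]\otimes[a\cdot v])=\partial_a[x+a\cdot v].
\end{equation}

\begin{Prop}\label{prop:deriving}
The map $\dd$ is a deriving transformation on $\ho\Lin$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:eta}, $\varepsilon$ is a split epimorphism. So two maps out of
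${!}V\otimes V^{\otimes k}$ are equal if they agree after composition with
$1\otimes\varepsilon^{\otimes k}$, that is, if they agree on elements
$[x]\otimes v_1\otimes\dots\otimes v_k$. We check each rule in this way,
using~\eqref{eq:d} and Lemma~\ref{lem:calculus}.

The constant rule holds because $e[x+a\cdot v]$ is independent of $a$, and the
linear rule because $\partial_a(x+a\cdot v)=v$. For the product rule, part (iv)
of the lemma gives
\begin{align*}
\Delta\dd([x]\otimes v)
&=\partial_a\bigl([x+a\cdot v]\otimes[x+a\cdot v]\bigr)\\
&=\dd([x]\otimes v)\otimes[x]+[x]\otimes\dd([x]\otimes v).
\end{align*}
For the chain rule, parts (i) and (ii) give
$[x+a\cdot v]=[x]+a\cdot\dd([x]\otimes v)$, whence
\[
\delta\dd([x]\otimes v)=\partial_a\bigl[[x]+a\cdot\dd([x]\otimes v)\bigr]
=\dd\bigl([[x]]\otimes\dd([x]\otimes v)\bigr).
\]
Finally,
\[
\dd\bigl(\dd([x]\otimes v)\otimes w\bigr)
=\partial_a\,\dd([x+a\cdot v]\otimes w)
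=\partial_a\partial_b[x+a\cdot v+b\cdot w],
\]
and by (iii) this is symmetric in $v$ and $w$, which is the interchange rule.
\end{proof}

\subsection{The linearisation theorem}

The co-Kleisli $\infty$-category $\mathrm{Kl}(!)$ may be identified with the full
subcategory of $\PP$ on the objects $UV$. Its mapping spaces are
$\Map_\PP(UV,UV')\simeq\Map_\Lin({!}V,V')$.

\begin{Thm}\label{thm:linear}
Let $\X$ be a small cartesian tangent $\infty$-category, let $y\colon\X\to\PP$ be
as in Theorem~\ref{thm:embed}, and let $\Lin=\PP_\ast[D^{-1}]$.
\begin{enumerate}[(i)]
\item $\Lin$ is semiadditive and presentably symmetric monoidal, and $!$ and
$\dd$ make $\ho\Lin$ a model of intuitionistic differential linear logic.
\item For each differential object $V$ of $\X$ there are an object
$\bar V\in\Lin$ and an equivalence $\beta\colon yV\to U\bar V$ which preserves
$0$, $+$ and $\lambda$ up to homotopy, where $\lambda$ on $U\bar V$ is the
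transpose of $(a,v)\mapsto a\cdot v$. In particular, $y$ embeds the full
subcategory of differential objects fully faithfully in $\mathrm{Kl}(!)$.
\item For each map $f\colon V\to V'$ between differential objects there is a
unique $\mathrm Df\colon V\times V\to V'$ in $\ho\X$ such that
\begin{equation}\label{eq:derivative}
f(x+a\cdot v)=f(x)+a\cdot\mathrm Df(x,v),
\end{equation}
where the actions of $D$ are the transposes of the maps $\lambda$. If $f$
corresponds to $\bar f\colon{!}\bar V\to\bar V'$, then $\mathrm Df$ corresponds to
\[
{!}(\bar V\oplus\bar V)\simeq{!}\bar V\otimes{!}\bar V
\xrightarrow{\,1\otimes\varepsilon\,}{!}\bar V\otimes\bar V
\xrightarrow{\ \dd\ }{!}\bar V\xrightarrow{\ \bar f\ }\bar V' .
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Part (i) is Propositions~\ref{prop:semiadd} and~\ref{prop:deriving}.

For (ii), note that $y$ preserves finite products and tangent spaces by
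Theorem~\ref{thm:embed}. So $yV$ is a differential object of $\PP$, and we
suppress $y$ from the notation. Write $a\cdot v$ for the transpose of $\lambda$.
Definition~\ref{def:diffobj} gives $0\cdot v=0$ and
$a\cdot(b\cdot v)=(ab)\cdot v$, and a map $k\colon V\times V\times D(2)\to V$ with
\[
k(v,w,a,0)=a\cdot v,\qquad k(v,w,0,a)=a\cdot w,\qquad k(v,w,a,a)=a\cdot(v+w).
\]

Since $V$ is a tangent space, Proposition~\ref{prop:loop} provides an equivalence
$\alpha\colon V\to U\bar V$ for some $\bar V\in\Lin$. It need not preserve any
structure, so we replace it by its derivative at zero:
\[
\beta(v)=\partial_a\,\alpha(a\cdot v).
\]
This is an equivalence, being the composite of
$V\simeq T_0V\simeq T_{\alpha(0)}U\bar V\simeq U\bar V$. By
Lemma~\ref{lem:calculus}(ii) we have
$\alpha(a\cdot v)=\alpha(0)+a\cdot\beta(v)$. Therefore
\[
\beta(b\cdot v)=\partial_a\,\alpha((ab)\cdot v)
=\partial_a\bigl(\alpha(0)+a\cdot(b\cdot\beta(v))\bigr)=b\cdot\beta(v),
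\]
so that $\beta$ preserves $\lambda$. Taking $b=0$ and $v=0$ gives $\beta(0)=0$.
Lemma~\ref{lem:calculus}(iv), applied to $\alpha\circ k$, gives
$\beta(v+w)=\beta(v)+\beta(w)$.

For (iii), use (ii) to replace $V$ and $V'$ by $U\bar V$ and $U\bar V'$. By
Lemma~\ref{lem:calculus}(ii), equation~\eqref{eq:derivative} has a unique
solution in $\ho\PP$, namely
\[
\mathrm Df(x,v)=\partial_af(x+a\cdot v)=\bar f\bigl(\partial_a[x+a\cdot v]\bigr)
=\bar f\bigl(\dd([x]\otimes v)\bigr).
\]
This is the composite in the statement. Since $y$ is fully faithful and preserves
products, it comes from a unique map of $\ho\X$.
\end{proof}

\begin{Rk}
Definition~\ref{def:diffobj} did not require $+$ to be associative or
commutative, even up to homotopy. The theorem shows that it always underlies an
$E_\infty$-monoid structure, since every object of $\Lin$ has one and $U$
preserves products.
\end{Rk}

\end{document}
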